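# A short proof of logarithmic typical distances in preferential attachment models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad and Zhu showed that two uniformly chosen vertices of a preferential attachment model with out-degree $m\ge2$ and fitness parameter $\delta>0$ are at distance $(1+o(1))\log_\nu n$, for an explicit constant $\nu$. We give a short proof of their theorem. Instead of estimating the second moment of a number of paths, we follow a weighted breadth-first exploration one generation at a time. The weights come from an explicit trigonometric eigenfunction. Neither the local limit nor any spectral theory is needed.

## 1. Introduction and main result

### 1.1. Introduction

**Small worlds and preferential attachment.** Many large networks have heavy-tailed degrees and short paths between most pairs of vertices. The preferential attachment model (PAM) produces both features from one growth rule: each new vertex sends $m$ edges to existing vertices, which are chosen in proportion to their degree plus a constant $\delta$. The *typical distance* is the graph distance between two uniformly chosen vertices. For $m\ge2$, it has order $\log\log n$ when $\delta<0$ [4, 6], and order $\log n/\log\log n$ when $\delta=0$ [3, 10].

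**The growth parameter $\nu$.** For $\delta>0$, Dommers, van der Hofstad and Hooghiemstra [6] showed that the typical distance has order $\log n$. Hazra, van der Hofstad and Ray [9] computed the spectral radius $\nu$ of the offspring operator of the local limit. The lower bound $\log_\nu n$ appears in [10, Theorem 8.13]. Van der Hofstad and Zhu [11] proved the matching upper bound, and Du, Gong, Li and Zhu [7] deduced the same asymptotics for the diameter. This paper gives an elementary proof of the theorem in [11].

### 1.2. Model definition

Fix an integer $m\ge2$ and a real number $\delta>0$. The multigraph $\mathrm{PA}_n$ has vertex set $[n]=\{1,\dots,n\}$. When $u<v$, we call $u$ *older* and $v$ *younger*.

**Construction of $\mathrm{PA}_n$.** In $\mathrm{PA}_2$, vertex $2$ has $m$ out-edges, all ending at vertex $1$. Each later vertex $v$ places its $m$ out-edges one after another. Once $j\in\{0,\dots,m-1\}$ of them are in place, the next one ends at $u<v$ with conditional probability
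$$
\frac{D_u+\delta}{2m(v-2)+\delta(v-1)+j},\tag{1.1}
$$
where $D_u$ is the current degree of $u$.

**Distances in $\mathrm{PA}_n$.** We write $\mathrm{dist}_n$ for the graph distance in $\mathrm{PA}_n$, ignoring directions. The set of vertices within distance $k$ of a vertex or set $A$ is denoted by $B^{(n)}_k(A)$. Every vertex other than $1$ has an older neighbor, so $\mathrm{PA}_n$ is connected.

### 1.3. Main result

**Theorem 1.1** (Typical distances [11, Theorem 1.1]). *Let $m\ge2$ and $\delta>0$. Let $o_1,o_2$ be uniform on $[n]$, independent of each other and of $\mathrm{PA}_n$. Then, as $n\to\infty$,*
$$
\frac{\mathrm{dist}_n(o_1,o_2)}{\log_\nu n}\xrightarrow{\ \mathbb P\ }1,
\qquad\text{where}\quad
\nu=2\,\frac{m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+1+\delta)}}{\delta}>1 .
$$

An appendix of [11] transfers this theorem to other versions of the PAM. We do not treat those versions here.

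### 1.4. Discussion

**Comparison with the earlier proof.** The upper bound in [11] applies a conditional second-moment method to the number of self-avoiding paths between two neighborhoods. It requires marked local convergence, a random-walk estimate for a truncated non-self-adjoint operator, lower bounds on path counts under avoidance constraints, and an analysis of overlapping pairs of paths. Three steps replace these ingredients.

- The truncated operator has an explicit eigenfunction, made of two sine functions.
- When vertices are weighted by this eigenfunction, the growth of a neighborhood follows from the mean and variance of a *single* generation.
- It suffices that a positive proportion of the vertices have large neighborhoods, because the last vertices to arrive connect $o_1$ and $o_2$ to them.

For the lower bound, two integral comparisons replace the operator norm computed in [9], and paths through very old vertices need no separate count. Apart from textbook probability, we use only the Pólya urn representation and the Efron–Stein inequality. Both are stated below.

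**Origin of the ideas.** Our lower bound follows the path-counting approach of [6, 10, 11], with the test function $x^{-1/2}$ of [9]. The truncation of ages and the logarithmic change of variables are used in [11]; see also [8] for the former and [2, Section 16.1] for the latter. Sine functions are classical test functions for branching processes killed outside an interval [12].

Dereich, Mönch and Mörters [5] combine weighted neighborhood growth with sprinkling in a different, critical PAM. Sly and Yang [13] explore truncated neighborhoods in the urn representation to study random walks. The two rounds of sprinkling in Section 2.4 are adapted from [7], where they lead from Theorem 1.1 to the diameter. We use that idea, but no result of [7].

**Organization.** Section 2 reduces Theorem 1.1 to two propositions. The first is the lower bound, proved in Section 3. The second concerns the growth of neighborhoods. It is proved in Section 5, using weights constructed in Section 4.

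**Constants and abbreviations.** The letters $c$ and $C$ denote positive deterministic constants that may change from line to line. They depend only on $m$, $\delta$ and the growth rate $\lambda$ under consideration. We write whp for "with probability tending to $1$".

## 2. Proof overview

In this section, we recall the urn representation and estimate its edge probabilities. We then state the two main propositions and deduce Theorem 1.1 from them.

### 2.1. The Pólya urn representation

Let $\psi_1=1$, and let $\psi_2,\psi_3,\dots$ be independent, with
$$
\psi_u\sim\mathrm{Beta}\big(m+\delta,\ (2u-3)m+(u-1)\delta\big).
$$

**Theorem 2.1** (Pólya urn representation [1, Theorem 2.1], [10, Theorem 5.10]). *Given $\psi=(\psi_u)_{u\ge1}$, let each of the $m$ out-edges of each vertex $v\in\{2,\dots,n\}$ choose its endpoint independently, choosing $u<v$ with probability*
$$
p_{vu}=\psi_u\prod_{u<j<v}(1-\psi_j).
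$$
*The resulting multigraph has the law of $\mathrm{PA}_n$.*

We write $\mathbb P_\psi$, $\mathbb E_\psi$ and $\mathrm{Var}_\psi$ for probability, expectation and variance given $\psi$.

### 2.2. Edge probabilities

Let $\xi$ have the gamma distribution with shape $m+\delta$ and rate $2m+\delta$, and let $\mu_j=\mathbb E[\xi^j]$. Thus
$$
\mu_1=\chi:=\frac{m+\delta}{2m+\delta},\qquad \mu_2=\frac{(m+\delta)(m+1+\delta)}{(2m+\delta)^2}.
$$
We set
$$
\gamma=\chi-\tfrac12\in(0,\tfrac12),\qquad a=m\mu_1,\qquad b=\sqrt{m(m-1)\mu_2},\qquad\text{so that}\qquad \nu=\frac{a+b}{\gamma}.\tag{2.1}
$$
Put $\xi_u=u\psi_u$, and define $R_{vu}$ for $u<v$ by
$$
p_{vu}=R_{vu}\,\xi_u\,K(u,v),\qquad\text{where}\quad K(u,v)=\frac1{\sqrt{uv}}\Big(\frac{u\wedge v}{u\vee v}\Big)^{\gamma}.\tag{2.2}
$$

**Lemma 2.2** (Asymptotics of the edge probabilities).

(a) *The variables $\xi_u$ are independent. As $u\to\infty$, they converge to $\xi$ in distribution, and $\mathbb E[\xi_u^j]\to\mu_j$ for every integer $j\ge1$.*

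(b) *Almost surely, $\sup_{v>u\ge1}R_{vu}<\infty$, and $\sup_{v>u}|R_{vu}-1|\to0$ as $u\to\infty$.*

*Proof.* For $u\ge2$, the moments of the beta distribution are
$$
\mathbb E[\psi_u^j]=\prod_{i=0}^{j-1}\frac{m+\delta+i}{(2m+\delta)u-2m+i}.
$$
This gives (a), since the gamma distribution is determined by its moments.

It also gives $\mathbb E[\psi_u]=\chi/u+O(u^{-2})$ and $\mathbb E[\psi_u^2]=O(u^{-2})$. Hence $\sum_u\psi_u^2$ converges almost surely, and so does $\sum_u(\psi_u-\chi/u)$, by Kolmogorov's criterion for independent series. It follows that $\sum_{u\ge2}(\log(1-\psi_u)+\chi/u)$ converges almost surely. With $\Pi_u=\prod_{j=2}^u(1-\psi_j)$, this means that $u^\chi\Pi_u$ has a limit in $(0,\infty)$. Part (b) follows, because $R_{vu}=v^\chi\Pi_{v-1}/(u^\chi\Pi_u)$. $\square$

### 2.3. The lower bound and the growth of neighborhoods

The next two statements concern only the law of $\mathrm{PA}_n$, so we may prove them in the urn representation.

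**Proposition 2.3** (Short paths are unlikely). *For every $\lambda>\nu$,*
$$
\mathbb P\big(\mathrm{dist}_n(o_1,o_2)\le\log_\lambda n\big)\to0 .
$$

**Proposition 2.4** (Many vertices have large neighborhoods). *Let $\lambda\in(1,\nu)$ and $k_n=\lceil\log_\lambda n\rceil$. There are $\eta,C>0$ such that, for every integer $s\ge1$, the set*
$$
H_n=\big\{v\in[n]:\ |B^{(n)}_{k_n}(v)|\ge\eta n/s\big\}
$$
*satisfies $\limsup_{n\to\infty}\mathbb P(|H_n|<\eta n/s)\le C/s$.*

### 2.4. Proof of Theorem 1.1 subject to Propositions 2.3 and 2.4

Here we work directly with the growth rule (1.1).

**Lemma 2.5** (Sprinkling). *Let $2\le N\le N+\ell\le n$, and let $A,A'\subseteq[N]$ be determined by $\mathrm{PA}_N$. Then*
$$
\mathbb P\big(\mathrm{dist}_{N+\ell}(A,A')>2\mid\mathrm{PA}_N\big)\le\exp\Big(-\frac{\ell\,|A|\,|A'|}{4n^2}\Big).
$$

*Proof.* Every probability in (1.1) with $v\le n$ is at least $\frac{m+\delta}{(2m+\delta)n}\ge\frac1{2n}$. Given the past, each of the vertices $N+1,\dots,N+\ell$ therefore sends its first out-edge to $A$ and its second to $A'$ with probability at least $|A||A'|/(4n^2)$. $\square$

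*Proof of Theorem 1.1 subject to Propositions 2.3 and 2.4.* Fix $\lambda\in(1,\nu)$ and an integer $s\ge4$. Set
$$
\ell=\lfloor n/s\rfloor,\qquad N=n-2\ell\ge n/2,\qquad r=\lceil\sqrt{\log n}\,\rceil .
$$
The bound in Lemma 2.5 is $o(1)$ whenever one set has at least $r$ elements and the other has at least $\eta N/s$.

Fix $x,y\in[N]$, and condition on a value of $\mathrm{PA}_N$ with $|H_N|\ge\eta N/s$. Since $\mathrm{PA}_N$ is connected, $B_r^{(N)}(x)$ and $B_r^{(N)}(y)$ each have at least $r$ elements. We apply Lemma 2.5 twice.

- At time $N$, apply it to $B_r^{(N)}(x)$ and $H_N$. Whp, $\mathrm{dist}_{N+\ell}(x,H_N)\le r+2$. In that case, $A=B^{(N+\ell)}_{r+2+k_N}(x)$ has at least $\eta N/s$ elements.
- At time $N+\ell$, apply it to $A$ and $B_r^{(N)}(y)$. Whp, $\mathrm{dist}_n(x,y)\le k_N+2r+4$.

Both estimates are uniform in $x$, $y$ and the conditioning. The probability that $o_1$ or $o_2$ lies outside $[N]$ is at most $4/s$. Since $k_N\le k_n$, Proposition 2.4 gives
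$$
\limsup_{n\to\infty}\mathbb P\big(\mathrm{dist}_n(o_1,o_2)>k_n+2r+4\big)\le\frac{C+4}{s}.
$$
The left side does not depend on $s$, so it is zero. Thus $\mathrm{dist}_n(o_1,o_2)\le(1+o(1))\log_\lambda n$ whp, for every $\lambda\in(1,\nu)$. Together with Proposition 2.3, this proves the theorem. $\square$

## 3. The first moment and the lower bound

In this section, we bound the expected number of paths by grouping them according to their pattern of up and down steps.

*Proof of Proposition 2.3.* Choose $\varepsilon>0$ with $(1+\varepsilon)^2\nu<\lambda$.

**The probability of one path.** Let $\vec v=(v_0,\dots,v_k)$ be a sequence of distinct vertices of $[n]$, with $k\ge1$. Call an interior vertex of $\vec v$ a *peak* if both its neighbors in $\vec v$ are older, and a *valley* if both are younger. For $0<i<k$, put
$$
f_i=\begin{cases}m(m-1)&\text{if $v_i$ is a peak},\\ \xi_{v_i}^2&\text{if $v_i$ is a valley},\\ m\,\xi_{v_i}&\text{otherwise}.\end{cases}
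$$
For $i\in\{0,k\}$, put $f_i=m$ if $v_i$ is younger than its neighbor, and $f_i=\xi_{v_i}$ otherwise. Write $K(\vec v)=\prod_{i=1}^kK(v_{i-1},v_i)$.

Each step of a path uses an out-edge of its younger endpoint, and the two steps at a peak use different out-edges. A union bound over these choices, together with (2.2), bounds $\mathbb P_\psi(\vec v\text{ is a path})$ by $K(\vec v)\prod_if_i$ times one factor $R_{vu}$ for each step.

By Lemma 2.2(b), there is an almost surely finite $u_0$ such that $R_{vu}\le1+\varepsilon$ whenever $u>u_0$. At most $2u_0$ steps of $\vec v$ meet $[u_0]$. Therefore
$$
\mathbb P_\psi(\vec v\text{ is a path in }\mathrm{PA}_n)\le Y(1+\varepsilon)^kK(\vec v)\prod_{i=0}^kf_i,\tag{3.1}
$$
where $Y=(1\vee\sup_{v>u\ge1}R_{vu})^{2u_0}$ is almost surely finite and does not depend on $n$, $k$ or $\vec v$.

The factors $f_i$ are independent. By Lemma 2.2(a), $\mathbb E[\xi_u]\le(1+\varepsilon)\mu_1$ and $\mathbb E[\xi_u^2]\le(1+\varepsilon)\mu_2$ for all but finitely many $u$, and $\vec v$ visits each exception at most once. Peaks and valleys alternate, so their numbers differ by at most one. If there are $j$ of them in total, then (2.1) gives
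$$
\mathbb E\Big[\prod_{i=0}^kf_i\Big]\le C(1+\varepsilon)^k\,b^{\,j}a^{k-1-j}.\tag{3.2}
$$

**The sum over paths.** Comparison with integrals gives $\sum_{w<v}w^{\gamma-1}\le v^\gamma/\gamma$ and $\sum_{w>v}w^{-\gamma-1}\le v^{-\gamma}/\gamma$. Equivalently,
$$
\sum_{w<v}\frac{K(v,w)}{\sqrt w}\le\frac1{\gamma\sqrt v},\qquad \sum_{w>v}\frac{K(v,w)}{\sqrt w}\le\frac1{\gamma\sqrt v}.\tag{3.3}
$$
Fix the signs of the $k$ differences $v_i-v_{i-1}$. Summing over the sequences with these signs, and applying (3.3) to $v_k,\dots,v_1$ in turn, we get
$$
\sum_{\vec v}K(\vec v)\le\sum_{\vec v}K(\vec v)\sqrt{\frac n{v_k}}\le\gamma^{-k}\sum_{v_0=1}^n\sqrt{\frac n{v_0}}\le2n\gamma^{-k}.
$$
Exactly $2\binom{k-1}{j}$ sign patterns have a total of $j$ peaks and valleys. Let $Q_k=n^{-2}\sum_{\vec v}K(\vec v)\prod_if_i$, where the sum now includes all sign patterns. By (3.2),
$$
\mathbb E[Q_k]\le\frac{C(1+\varepsilon)^k}{n\gamma^k}\sum_{j=0}^{k-1}\binom{k-1}{j}b^{\,j}a^{k-1-j}\le\frac{C(1+\varepsilon)^k\nu^k}{n}.
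$$

Finally, (3.1) gives
$$
\mathbb P_\psi\big(\mathrm{dist}_n(o_1,o_2)\le\log_\lambda n\big)\le\frac1n+Y\sum_{1\le k\le\log_\lambda n}(1+\varepsilon)^kQ_k .
$$
The sum has expectation at most $Cn^{-1}\big((1+\varepsilon)^2\nu\big)^{\log_\lambda n}=o(1)$. Since $Y$ is finite, the left side tends to $0$ in probability. Bounded convergence completes the proof. $\square$

## 4. An eigenfunction of the truncated offspring operator

In this section, we construct weights that grow by a factor close to $\nu$ in each step of an exploration. The weight $h(v,d)$ belongs to a vertex $v$ with $d$ unused out-edges. A vertex reached from a younger vertex has $d=m$, and one reached from an older vertex has $d=m-1$.

**Proposition 4.1** (Weights for the exploration). *Let $\lambda\in(1,\nu)$. For almost every $\psi$ and all large $n$, there are a set $V\subseteq[n]$ and a function $h\colon V\times\{m-1,m\}\to\mathbb R$, both determined by $\psi$ and $n$, such that*
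$$
|V|\ge cn,\qquad c\le h\le C,\qquad p_{vu}\le C/n\quad\text{for all $u<v$ in $V$},\tag{4.1}
$$
*and, for all $v\in V$ and $d\in\{m-1,m\}$,*
$$
d\sum_{w\in V,\,w<v}p_{vw}\,h(w,m)+m\sum_{w\in V,\,w>v}p_{wv}\,h(w,m-1)\ \ge\ \lambda\,h(v,d).\tag{4.2}
$$

We first solve a continuous version of (4.2) exactly, and then pass to sums.

### 4.1. The explicit eigenfunction

For $\varphi\in(0,\pi/2)$, define
$$
\nu_\varphi=\frac{a+b\cos\varphi}{\gamma},\qquad\theta=\frac{b\sin\varphi}{\nu_\varphi},\qquad L=\frac{\pi-\varphi}{\theta}.
$$
By (2.1), $\nu_\varphi\to\nu$ as $\varphi\searrow0$. For $t\in[0,L]$, let
$$
F(t)=\sin(\theta t),\qquad G(t)=F(L-t)=\sin(\theta t+\varphi).
$$
These functions are non-negative on $[0,L]$ and have no common zero there.

**Lemma 4.2** (Eigenvalue equations). *For all $t\in[0,L]$,*
$$
\int_0^t e^{-\gamma(t-x)}(aF+bG)(x)\,\mathrm dx=\nu_\varphi F(t),\qquad
\int_t^L e^{-\gamma(x-t)}(bF+aG)(x)\,\mathrm dx=\nu_\varphi G(t).
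$$

*Proof.* By the addition formula for the sine,
$$
\nu_\varphi\big(F'(x)+\gamma F(x)\big)=b\sin\varphi\cos(\theta x)+(a+b\cos\varphi)\sin(\theta x)=aF(x)+bG(x).
$$
Multiply by $e^{\gamma x}$ and integrate over $[0,t]$. Since $F(0)=0$, this gives the first identity. The second follows by the reflection $(t,x)\mapsto(L-t,L-x)$. $\square$

### 4.2. Proof of Proposition 4.1: From integrals to sums

**Choice of the weights.** For $M>1$, let
$$
\bar\mu_j=\mathbb E\big[\xi^j\mathbf 1_{\{1/M\le\xi\le M\}}\big],\qquad \beta=\min_{j\in\{0,1,2\}}\bar\mu_j/\mu_j .
$$
Since $\beta\to1$ as $M\to\infty$, we can fix $\varphi$ and $M$ such that $\beta\nu_\varphi>\lambda$. Put $\rho=b/\mu_2=m(m-1)/b$ and $t_v=L+\log(v/n)$, and define
$$
V=\big\{v\in[n]:\ t_v\ge0,\ 1/M\le\xi_v\le M\big\},\qquad
h(v,d)=\sqrt{\frac nv}\,\big(dF(t_v)+\rho\,\xi_vG(t_v)\big).
$$
Then $c\le h\le C$, because $d\ge1$ and $F+G$ is bounded away from $0$ on $[0,L]$. All vertices of $V$ are at least $e^{-L}n$. By Lemma 2.2(b), $R_{vu}=1+o(1)$ uniformly over $u<v$ in $V$, and hence $p_{vu}\le C/n$ for these pairs once $n$ is large.

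**A law of large numbers.** Let $j\in\{0,1,2\}$. By Lemma 2.2(a) and the strong law for bounded independent variables, almost surely
$$
\frac1n\sum_{w\le n}\xi_w^j\mathbf 1_{\{1/M\le\xi_w\le M\}}\to\bar\mu_j .
$$
Taking differences, $n^{-1}\sum_{w\in V:\,w/n\in I}\xi_w^j\to\bar\mu_j|I|$ uniformly over intervals $I\subseteq[e^{-L},1]$. In particular $|V|\ge cn$ for large $n$, which completes (4.1).

Approximation by step functions, followed by a logarithmic change of variables, shows that for every continuous $g$ on $[0,L]$,
$$
\sum_{w\in V:\,t_w\in I}\frac{\xi_w^j\,g(t_w)}{w}\to\bar\mu_j\int_Ig(x)\,\mathrm dx,\tag{4.3}
$$
uniformly over intervals $I\subseteq[0,L]$.

**Verification of (4.2).** The definition of $K$ gives
$$
K(v,w)\sqrt{\frac nw}=\sqrt{\frac nv}\ \frac{e^{-\gamma|t_v-t_w|}}{w}.
$$
We insert (2.2) and apply (4.3) to the functions $e^{\pm\gamma x}F(x)$ and $e^{\pm\gamma x}G(x)$. Uniformly in $v\in V$,
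$$
\sqrt{\frac vn}\sum_{w\in V,\,w<v}p_{vw}h(w,m)=\int_0^{t_v}e^{-\gamma(t_v-x)}\big(m\bar\mu_1F+\rho\bar\mu_2G\big)(x)\,\mathrm dx+o(1),
$$
$$
m\sqrt{\frac vn}\sum_{w\in V,\,w>v}p_{wv}h(w,m-1)=\xi_v\int_{t_v}^Le^{-\gamma(x-t_v)}\big(m(m-1)\bar\mu_0F+m\rho\bar\mu_1G\big)(x)\,\mathrm dx+o(1).
$$
The combinations of $F$ and $G$ in these integrals are at least $\beta(aF+bG)$ and $\beta\rho(bF+aG)$, respectively. By Lemma 4.2, the left side of (4.2) is therefore at least
$$
\beta\nu_\varphi\sqrt{\frac nv}\,\big(dF(t_v)+\rho\,\xi_vG(t_v)\big)-o(1)=\beta\nu_\varphi\,h(v,d)-o(1).
$$
Since $\beta\nu_\varphi>\lambda$ and $h\ge c$, this proves (4.2) for large $n$. $\square$

## 5. Growth of neighborhoods

In this section, we prove Proposition 2.4. Fix $\lambda\in(1,\nu)$, and let $V$ and $h$ be given by Proposition 4.1 for the larger rate $\lambda'=(\lambda+\nu)/2$. We fix $\psi$ and $n$ for which the conclusions of that proposition hold.

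**Lemma 5.1** (Growth from a fixed set). *There are $\eta,C>0$, depending only on $m$, $\delta$ and $\lambda$, such that every non-empty $A\subseteq V$ satisfies*
$$
\mathbb P_\psi\big(|B^{(n)}_{k_n}(A)|\le\eta n\big)\le C/|A| .
$$

*Proof of Proposition 2.4 subject to Lemma 5.1.* Choose $\lfloor|V|/s\rfloor$ disjoint subsets of $V$ of size $s$, depending only on $V$. Call such a set $A$ *good* if $|B^{(n)}_{k_n}(A)|>\eta n$. A good set contains a vertex of $H_n$, because its neighborhood is the union of the neighborhoods of its $s$ elements.

By Lemma 5.1 and Markov's inequality, at least half of the sets are good with $\mathbb P_\psi$-probability at least $1-2C/s$. For large $n$, this event implies $|H_n|\ge cn/s$. Lemma 5.1 remains true when $\eta$ is decreased, so we may assume that $\eta\le c$. Thus
$$
\limsup_{n\to\infty}\mathbb P_\psi(|H_n|<\eta n/s)\le2C/s\qquad\text{almost surely}.
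$$
The reverse Fatou lemma gives the same bound under $\mathbb P$. $\square$

To prove Lemma 5.1 we need the *Efron–Stein inequality* [14]. Let $Z$ be a square-integrable function of finitely many independent variables, and let $Z^{(i)}$ be its value after the $i$th variable is replaced by an independent copy. Then
$$
\mathrm{Var}(Z)\le\tfrac12\sum_i\mathbb E\big[(Z-Z^{(i)})^2\big].\tag{5.1}
$$
Below, $\eta>0$ is taken small enough for finitely many inequalities to hold. The constants $c$ and $C$ do not depend on $\eta$.

### 5.1. The exploration

We define generations $S_k$ and sets $U_k$ of untouched vertices, starting from $S_0=A$ and $U_0=V\setminus A$:

- $S_{k+1}$ consists of the vertices of $U_k$ joined to $S_k$ by exactly one edge;
- $U_{k+1}$ consists of the vertices of $U_k$ joined to $S_k$ by no edge.

The remaining vertices of $U_k$ are discarded. With $W_k=S_0\cup\dots\cup S_{k-1}$ and $W_0=\varnothing$, we have
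$$
W_k\cup S_k\subseteq V\setminus U_k\subseteq B_k^{(n)}(A).\tag{5.2}
$$

Let $\mathcal F_k$ record all labeled out-edges that start or end in $W_k$. It determines $S_j$ and $U_j$ for $j\le k$. Call the other out-edges *free* at step $k$.

Every vertex of $U_k$ has $m$ free out-edges. A vertex $v\in S_k$ has $d_v\in\{m-1,m\}$ free out-edges, since it has at most one edge to $W_k$. Here $d_v=m-1$ exactly when $v$ was reached from an older vertex. The weight of generation $k$ is
$$
Z_k=\sum_{v\in S_k}h(v,d_v),\qquad\text{so that}\qquad c|S_k|\le Z_k\le C|S_k|.
$$

An atom of $\mathcal F_k$ prescribes the endpoints of some out-edges and requires each remaining out-edge to avoid $W_k$. This is a product event. Given $\mathcal F_k$, the free out-edges are therefore independent, and a free out-edge of $v$ ends at an older vertex $w\notin W_k$ with probability
$$
q_{vw}=\frac{p_{vw}}{1-\sum_{u\in W_k,\,u<v}p_{vu}} .
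$$
Let $\mathcal E_k=\{|V\setminus U_k|\le\eta n\}\in\mathcal F_k$. On $\mathcal E_k$, and for $v\in V$, the sum in the denominator is at most $C\eta$, by (4.1) and (5.2). For small $\eta$, we thus have, on $\mathcal E_k$,
$$
p_{vw}\le q_{vw}\le C/n\qquad\text{for all $w<v$ in $V\setminus W_k$}.\tag{5.3}
$$

### 5.2. Proof of Lemma 5.1: One generation at a time

We first condition on $\mathcal F_k$, and assume that $\mathcal E_k$ holds and $Z_k>0$.

**The conditional mean.** Fix $w\in U_k$. The number of edges between $w$ and $S_k$ is a sum of independent indicators, one for each free out-edge of $S_k\cup\{w\}$. By (5.3), its mean is at most $C|S_k|/n\le C\eta$.

Consequently, given that a specified out-edge joins $w$ to a specified $v\in S_k$, it is the only edge between $w$ and $S_k$ with probability at least $1-C\eta$. In that case $w\in S_{k+1}$, with $d_w=m$ if $w<v$ and $d_w=m-1$ if $w>v$. For each $w$ these events are disjoint, so
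$$
\mathbb E_\psi[Z_{k+1}\mid\mathcal F_k]\ge(1-C\eta)\sum_{v\in S_k}\Big(d_v\sum_{w\in U_k,\,w<v}p_{vw}h(w,m)+m\sum_{w\in U_k,\,w>v}p_{wv}h(w,m-1)\Big).
$$
By (4.1), extending the inner sums from $U_k$ to $V$ adds at most $C\eta$ for each $v$. Using (4.2) with rate $\lambda'$, and then $h\ge c$, we obtain for small $\eta$ that
$$
\mathbb E_\psi[Z_{k+1}\mid\mathcal F_k]\ge(1-C\eta)\sum_{v\in S_k}\big(\lambda'h(v,d_v)-C\eta\big)\ge\frac{\lambda+\lambda'}2\,Z_k.\tag{5.4}
$$

**The conditional variance.** The variable $Z_{k+1}$ is a function of the free out-edges of $S_k\cup U_k$. Resampling one of them affects the contributions of at most two vertices, so it changes $Z_{k+1}$ by at most $C$.

At most $m|S_k|$ of these out-edges start in $S_k$, and at most $mn$ start in $U_k$. Resampling one of the latter has no effect unless its old or new endpoint lies in $S_k$. By (5.3), this has probability at most $C|S_k|/n$. Hence (5.1) gives
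$$
\mathrm{Var}_\psi(Z_{k+1}\mid\mathcal F_k)\le C|S_k|\le CZ_k.\tag{5.5}
$$
By (5.4), (5.5) and Chebyshev's inequality,
$$
\mathbb P_\psi(Z_{k+1}<\lambda Z_k\mid\mathcal F_k)\le C/Z_k\qquad\text{on }\mathcal E_k\cap\{Z_k>0\}.\tag{5.6}
$$

**Iteration.** Suppose that $|B^{(n)}_{k_n}(A)|\le\eta n$. By (5.2), $\mathcal E_k$ holds for every $k\le k_n$. Moreover, for small $\eta$,
$$
Z_{k_n}\le C\eta n<cn\le\lambda^{k_n}Z_0 .
$$
So there is a first $k<k_n$ with $Z_{k+1}<\lambda Z_k$, and for this $k$ we have $Z_k\ge\lambda^kZ_0$. By (5.6) and a union bound,
$$
\mathbb P_\psi\big(|B^{(n)}_{k_n}(A)|\le\eta n\big)\le\sum_{k\ge0}\mathbb P_\psi\big(\mathcal E_k,\ Z_k\ge\lambda^kZ_0,\ Z_{k+1}<\lambda Z_k\big)\le\sum_{k\ge0}\frac{C}{\lambda^kZ_0}\le\frac C{|A|}.
$$
This proves Lemma 5.1, and with it Proposition 2.4 and Theorem 1.1. $\square$
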